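\documentclass[11pt]{article}
\usepackage{mathpazo}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\br}{\underline{\mathrm{R}}}
\DeclareMathOperator{\res}{res}

\title{On the Unconditional Complexity of 1-Center in $\ell_p$-Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the discrete 1-center problem we are given $n$ points and must return one whose largest distance to the others is smallest. The polynomial lower bounds known for this problem rest on unproven hypotheses. We prove unconditional lower bounds for points in $\R^d$ under the $\ell_p$-metric. They hold for exact algorithms on the real RAM, even with randomization and bounded error. The answer depends on $p$ as follows.
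\begin{itemize}
\item \textbf{Non-integer $p$.} For every non-integer $p>1$, the problem requires $\Omega(nd\min\{n,d\})$ operations. Thus brute force is optimal up to a constant factor whenever $d\ge n$.
\item \textbf{Integer $p$.} For every integer $p\ge2$ and $d=n$, the problem requires $n^{\omega-o(1)}$ operations, where $\omega$ is the matrix multiplication exponent, recently shown by OpenAI to equal $9/4$. This is tight for every even $p$, including the Euclidean metric.
\end{itemize}
A center has a certificate that can be checked in linear time, so arguments that also bound the cost of verification cannot give these results. We obtain them by lifting randomized query complexity to algebraic computation trees.
\end{abstract}

\section{Introduction}

Choosing one element of a data set to stand for all of it is a basic task in geometric optimization. In the \emph{discrete 1-center} problem the data is a set $P$ of $n$ points in a metric space. The representative is a point of $P$ of smallest \emph{eccentricity}, which is the largest distance to another point of $P$. For points in $\R^d$ under an $\ell_p$-metric, it can be found with $O(n^2d)$ operations by evaluating every distance.

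Abboud, Bateni, Cohen-Addad, Karthik C.\,S., and Seddighin~\cite{ABCKS} asked how much of this work can be avoided, and whether the answer tells different metrics apart. Under the Hitting Set Conjecture, they ruled out truly subquadratic algorithms once $d$ is superlogarithmic. For $d=n$ they proved a conditional quartic bound in the edit metric. They gave no counterpart for $\ell_p$-metrics, noting that fast matrix multiplication is available there. When $d=n$ the input has $n^2$ entries, so for $1\le p<\infty$ even a linear-time algorithm was not excluded.

There are two obstacles to settling the question. The first is the reliance on hypotheses. The Strong Exponential Time Hypothesis, on which the assumptions of~\cite{ABCKS} were modeled, was refuted in 2026 (see~\cite{Gas26} for an account). The second is that 1-center is easy to verify. Given the center, and a far point for each other candidate, one can check optimality with $O(nd)$ operations. Certificates of this kind obstruct fine-grained reductions~\cite{CGIMPS16}, and they defeat every lower bound method that also applies to nondeterministic algorithms. This leads to our question:

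\begin{center}
\emph{Can the complexity of 1-center in high dimension be determined\\ without any hypothesis, and does it depend on $p$?}
\end{center}

\subsection{Our Results}

We work with algebraic computation trees, the usual lower bound model for the real RAM. Our trees may use arithmetic, comparisons, square roots, $p$-th powers, $p$-th roots, arbitrary real constants, and random coins. They may err with probability $1/3$. The lower bounds hold even though linear operations are not charged. Throughout, $p$ is fixed and hidden constants may depend on it.

Our first result is that brute force cannot be improved in high dimension unless $p$ is an integer.

\begin{theorem}[see Theorem~\ref{thm:nonint} for the formal statement]\label{thm:intro1}
For every non-integer $p>1$, the discrete 1-center problem for $n$ points in $\ell_p^d$ requires $\Omega(nd\min\{n,d\})$ operations. For $d\ge n$ its complexity is $\Theta(n^2d)$.
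\end{theorem}

In particular, a quadratic bound holds unconditionally already in dimension $\sqrt n$. For integer $p$ matrix multiplication does help, and our second result is that its cost cannot be avoided. Let $\omega(1,\theta,1)$ be the exponent of multiplying an $n\times n^\theta$ matrix by an $n^\theta\times n$ matrix, and let $\omega=\omega(1,1,1)$.

\begin{theorem}[see Theorem~\ref{thm:mm} for the formal statement]\label{thm:intro2}
For every $1<p<\infty$ and $\theta\ge1$, the discrete 1-center problem for $n$ points in $\ell_p^d$ with $d=n^\theta$ requires $n^{\omega(1,\theta,1)-o(1)}$ operations. This is tight for even $p$. In particular, Euclidean 1-center with $d=n$ has complexity $n^{9/4\pm o(1)}$.
\end{theorem}

The value $\omega=9/4$ is a theorem of OpenAI~\cite{Ope26a,Ope26b}, which we use as a black box. We prove the lower bound in terms of the exponents, and Theorem~\ref{thm:intro1} does not use them at all. The same proof gives $\Omega(nd^{5/4}/\log n)$ for $\log^5n\le d\le n$, which is polynomially superlinear whenever $d=n^{\Omega(1)}$. For $d=n$ the picture is as follows.

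\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Metric & Lower bound & Upper bound\\ \hline
$p=\infty$ & & $O(n^2)$\\
$p=1$ & & $O(n^2\log n)$, with free linear operations\\
$p$ even & $n^{9/4-o(1)}$ & $n^{9/4+o(1)}$\\
$p\ge3$ odd & $n^{9/4-o(1)}$ & $n^{21/8+o(1)}$\\
$p>1$ not an integer & $\Omega(n^3)$ & $O(n^3)$\\ \hline
\end{tabular}
\end{center}

The upper bounds are standard, and all except the one for $p=1$ count every operation. One question in~\cite{ABCKS} is whether $\ell_1$ is algorithmically easier than $\ell_2$. If we count comparisons and nonlinear operations, the table shows that it is, by a polynomial factor.

Both theorems come from one simulation (Theorem~\ref{thm:sim}). We place the points so that many distances are nearly tied with a common threshold. On such inputs, any computation tree behaves like a query algorithm that asks on which side of the threshold individual distances lie. Finding the center takes many such queries. A single test of the tree may account for a great many of them, so we cannot charge queries to tests. We charge them to the arithmetic that precedes the tests.

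Our results have limits. They concern exact computation on real inputs without a floor function. They do not apply to approximation, bounded-precision inputs, or string metrics, and they do not prove the Hitting Set Conjecture. The exact exponent remains open for odd $p\ge3$ and for $d$ polynomially smaller than $n$.

\subsection{Related Work}

\paragraph*{Proximity problems}
The use of matrix multiplication for high-dimensional $\ell_p$ distances appears in Indyk et al.~\cite{ILLP04}, building on Matou\v{s}ek~\cite{Mat91}. In low dimension, conditional quadratic bounds for Euclidean furthest pair were proved by Williams~\cite{W18} and Chen~\cite{C20}, and extended to all superconstant dimensions by Saha, Xu, and Ye~\cite{SXY26}. The closest work on 1-center is~\cite{ABCKS}. From it we borrow the division of the input into facilities and clients, with a distant point that forces the center to be a facility.

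\paragraph*{Lower bounds over the reals}
Several of our ingredients are classical. Ben-Or's method~\cite{Ben83} counts connected components, and Rabin~\cite{Rab72} studied points at which many inequalities are tight at once. Perturbing such a point at different scales and examining leading monomials is due to Grigoriev, Karpinski, Meyer auf der Heide, and Smolensky~\cite{GKMS96,GKS97}. Grigoriev~\cite{Gri99} combined this idea with derivatives~\cite{BS83} and the degree bound~\cite{Str73} to treat randomized computation trees for polyhedra.

Lickteig~\cite{Lic90} and B\"urgisser, Karpinski, and Lickteig~\cite{BKL91} differentiated the tests of a tree to show that problems of linear algebra are as hard as matrix multiplication. Shamos and Yuval~\cite{SY76} and Pippenger~\cite{Pip81} used independence of radicals to bound the cost of evaluating algebraic functions. Our contribution is to convert the \emph{query complexity} of a search problem into arithmetic cost, with each query charged its share of the work of computing the distances. This is what allows both short certificates and bounded error. Some care is necessary here: testing whether a matrix product is zero, for example, has a randomized linear-time algorithm~\cite{Fre79}.

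\subsection{Organization of the Paper}
Section~\ref{sec:prelim} defines the model and collects the algebraic tools. Section~\ref{sec:lb} proves the simulation and both lower bounds. Section~\ref{sec:ub} records the upper bounds.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}[Discrete 1-center in $\ell_p^d$]
Given the coordinates of a set $P$ of $n$ points in $\R^d$, output the index of a point $x\in P$ minimizing $\max_{y\in P}\|x-y\|_p$.
\end{definition}

\begin{definition}[Computation tree]
A computation tree is a finite rooted tree whose leaves are labeled with answers. Each internal node has access to the inputs and to the values computed above it. It either branches three ways on the sign of one such value, or computes one of the following:
\begin{itemize}
\item an affine combination of such values with real coefficients;
\item a product $uv$, or a reciprocal $1/u$, where $1/0:=0$;
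\item a power $|u|^\gamma$ with $\gamma\in\{1/2,p,1/p\}$.
\end{itemize}
Its \emph{cost} is the largest number of non-affine nodes on a path. A \emph{randomized tree of cost $s$} is a finitely supported distribution on trees of cost at most $s$. It solves a problem if it is correct with probability at least $2/3$ on every input.
\end{definition}

For fixed $n$ and $d$, a real RAM algorithm that runs in time $s$ and tosses coins unfolds into a randomized tree of cost $O(s)$.

The \emph{rank} of a trilinear form is the least number of products of three linear forms that sum to it. Its \emph{border rank} $\br$ is the least $r$ such that it is a limit of complex forms of rank at most $r$. We write $\langle h,k,h\rangle$ for the form of $h\times k$ by $k\times h$ matrix multiplication. All exponents are over $\mathbb{C}$.

\begin{theorem}[Bini; Sch\"onhage; see~{\cite[Chapter 15]{BCS97}} and~\cite{LR83}]\label{thm:sch}
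Let $h,k\ge2$. Then $\br(\langle h,k,h\rangle)\ge h^{\omega(1,\log_hk,1)}$, and the direct sum of $q$ copies of $\langle h,h,h\rangle$ has border rank at least $qh^\omega$. The function $\omega(1,\theta,1)$ is continuous and nondecreasing in $\theta$.
\end{theorem}

\begin{theorem}[OpenAI~\cite{Ope26a,Ope26b}]\label{thm:omega}
$\omega=9/4$.
\end{theorem}

A \emph{program of length $L$} is a sequence of $L$ gates. Each gate either multiplies two affine combinations of the inputs and earlier gates, or applies a univariate analytic function to one such combination. The outputs are again affine combinations.

\begin{lemma}[Baur--Strassen~\cite{BS83}]\label{lem:bs}
Suppose a program of length $L$ computes a function $F$ near a point. Then $\nabla F$ is computed there by a program of length at most $3L$. Its gates are the original gates, further products, and the derivatives of the original univariate gates at the same arguments. Moreover, the third derivative of $F$ at the point has rank at most $6L$.
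\end{lemma}
\begin{proof}
Apply the chain rule from the output backwards. A product gate requires two new products. A univariate gate requires its derivative and one product.

Now consider the resulting program. The Hessian of a gate is a linear combination of the Hessians of earlier gates, plus $du\otimes dv+dv\otimes du$ for a product $uv$, or $\chi''(u)\,du\otimes du$ for a gate $\chi(u)$. So the Hessians of all coordinates of $\nabla F$ lie in the span of $6L$ bilinear forms of rank one.
\end{proof}

We use Strassen's degree bound in the following form.

\begin{lemma}[Degree bound~\cite{Str73}]\label{lem:deg}
Let $K$ be a field of characteristic zero, and let $c=(c_1,\dots,c_m)$ be algebraically independent over $K$. For $i\in[r]$, let $v_i$ be a root of a nonzero polynomial $P_i(c,v_1,\dots,v_{i-1},Y)$ in $Y$, where $P_i$ has coefficients in $K$ and total degree at most $\Delta$. If $G_1,\dots,G_m$ are $K$-affine combinations of $c$ and $v$ that are algebraically independent over $K$, then $[K(c,v):K(G)]\le\Delta^r$.
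\end{lemma}
\begin{proof}
Let $V_i$ be the Zariski closure over $K$ of $(c,v_1,\dots,v_i)$. It has dimension $m$ and is a component over $K$ of the proper intersection of $V_{i-1}\times\mathbb{A}^1$ with $\{P_i=0\}$. B\'ezout's inequality gives $\deg V_r\le\Delta^r$. The point $(c,v)$ has $[K(c,v):K(G)]$ distinct conjugates over $K(G)$. They lie in the generic fiber of $G$ on $V_r$, which is a finite linear section of $V_r$ and so has at most $\deg V_r$ points.
\end{proof}

\section{Unconditional Lower Bounds for 1-center}\label{sec:lb}

Throughout this section $1<p<\infty$ and $n,d\ge12$. In Section~\ref{sec:points} we encode a matrix of signs in a point-set, so that finding the center means finding an all-negative row. In Section~\ref{sec:sim} we turn a computation tree into a query algorithm for this matrix. We also extract from each run a cheaply computable function with a logarithmic singularity for every queried entry. Sections~\ref{sec:nonint} and~\ref{sec:mm} show that such a function cannot be cheap if many entries were queried.

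\subsection{Encoding a Sign Matrix in a Point-set}\label{sec:points}

Set
\[
k=\lfloor (d-4)/2\rfloor,\qquad h=\min\{k,\lfloor (n-1)/2\rfloor\},\qquad q=\lfloor (n-1)/(2h)\rfloor .
\]
There are $q$ groups, each with $h$ facilities and $h$ clients. Let $E$ be the set of pairs $(i,j)$ of a facility and a client in the same group. We view $E$ as the positions of a matrix with $qh$ rows, one for each facility, and $h$ columns. Note that
\[
k=\Theta(d),\qquad h=\Theta(\min\{n,d\}),\qquad qh=\Theta(n),\qquad |E|=qh^2 .
\]

The point-set depends on parameters $\xi=(A,B)$ and $C$. Here $A$ has a row $A_i\in\R^k$ for each facility, $B$ has a row $B_j\in\R^k$ for each client, and $C\in(-1,1)^E$. For any facility--client pair $e=(i,j)$ and any $l\in[k]$, put
\[
\lambda_{e,l}=1+A_{il}-B_{jl},\qquad \Psi_e(\xi)=\sum_{l=1}^k(\lambda_{e,l}^p-1).
\]
We restrict $\xi$ to an open ball $\Omega_0$ around the origin on which all $\lambda_{e,l}>0$ and all $|\Psi_e|<1/2$. We write $\Psi=(\Psi_e)_{e\in E}$ and
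\[
z=C+\Psi(\xi)\in\R^E .
\]

The function $\phi(x)=(1-x)^p-x^p$ is a bijection from $(0,1)$ to $(-1,1)$ with an analytic inverse. Put $x_{ij}=\phi^{-1}(C_{ij})$ for $(i,j)\in E$, and let $x_i\in\R^h$ be row $i$ of this matrix. Fix distinct unit vectors $u_1,\dots,u_q$ in $\ell_p^2$, and large constants $R_1,R_2$. For a facility $i$ in group $g$, and a client $j$ that is the $c$-th client of group $g'$, define
\begin{align*}
a_i&=\big(\mathbf{1}+A_i,\ \ x_i,\ \ (h-\|x_i\|_p^p)^{1/p},\ \ R_1u_g,\ \ 0\big),\\
b_j&=\big(B_j,\ \ \mathbf{e}_c,\ \ 0,\ \ -R_1u_{g'},\ \ R_2\big),
\end{align*}
where $\mathbf{e}_c$ is the $c$-th standard basis vector of $\R^h$. Add $n-2qh\ge1$ distinct \emph{anchors} of the form $(0,\dots,0,-\tau R_2)$ with $\tau\in[1/3,2/3]$. These points have $k+h+4\le d$ coordinates, and we pad them with zeros. Call the result $P(\xi,C)$. Its points are distinct if the rows of $A$ are.

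\begin{lemma}\label{lem:ecc}
The constants $R_1,R_2$ can be chosen so that, for all $\xi\in\Omega_0$ and $C\in(-1,1)^E$, the centers of $P(\xi,C)$ are exactly the facilities $i$ minimizing $\max_{j:(i,j)\in E}z_{ij}$.
\end{lemma}
\begin{proof}
With $i,j,g,g',c$ as above, let $j'$ be the $c$-th client of group $g$. The second and third blocks contribute $h+\phi(x_{ij'})$ to $\|a_i-b_j\|_p^p$. Hence
\[
\|a_i-b_j\|_p^p=k+\Psi_{ij}+h+C_{ij'}+R_1^p\|u_g+u_{g'}\|_p^p+R_2^p .
\]
Let $D=k+h+(2R_1)^p+R_2^p$. If $g=g'$, the right side equals $D+z_{ij}>D-2$. If $g\ne g'$, strict convexity gives $\|u_g+u_{g'}\|_p<2$, so the right side is less than $D-2$ once $R_1$ is large.

Fix such an $R_1$ and let $R_2$ grow. Distances between facilities stay bounded. Facility--anchor distances are at most $2R_2/3+O(1)$, facility--client distances are $R_2+O(1)$, and client--anchor distances are at least $4R_2/3$. So every center is a facility, and the $p$-th power of the eccentricity of $a_i$ is $D+\max_jz_{ij}$.
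\end{proof}

Suppose $z$ has no zero entry and exactly one all-negative row. Then that row is the unique center. Finding it takes many queries. This is well known (see~\cite{San95}), and we include the short proof.

\begin{lemma}\label{lem:query}
Suppose a randomized algorithm reads at most $m$ entries of any $\sigma\in\{-1,1\}^E$. Suppose also that, whenever $\sigma$ has exactly one all-negative row, it outputs that row with probability at least $2/3$. Then $m\ge|E|/12$.
\end{lemma}
\begin{proof}
Let $\sigma$ have one positive entry in each row, at independent uniform positions. A query to a row in which fewer than $h/2$ entries have been read discovers a new positive entry with probability at most $2/h$. At most $2m/h$ rows have $h/2$ or more entries read. So the expected number of positive entries read is at most $4m/h$.

Choose a row $i^*$ uniformly and independently, and obtain $\sigma'$ by negating its positive entry. The runs on $\sigma$ and $\sigma'$ coincide unless this entry is read. The output on $\sigma$ is independent of $i^*$. Hence the success probability on $\sigma'$ is at most $1/(qh)+4m/(qh^2)$. Since $qh\ge3$, the claim follows.
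\end{proof}

\subsection{From Computation Trees to Query Algorithms}\label{sec:sim}

Fix positive reals $(w_e)_{e\in E}$ that are linearly independent over the countable field $\Q(p)$. For $\sigma\in\{-1,1\}^E$, $\xi\in\Omega_0$, and small $t>0$, consider the parameters
\begin{equation}\label{eq:curve}
z_e=\sigma_et^{w_e}\quad(e\in E),\qquad C=z-\Psi(\xi).
\end{equation}
In estimates along this curve, $o(1)$ refers to $t\to0^+$ with everything else fixed.

\begin{theorem}[Simulation]\label{thm:sim}
Consider a randomized tree of cost $s$. Every open ball in $\Omega_0$ contains an open ball $\Omega$ with the following property. For each tree $T$ in the support there is a deterministic query algorithm $\mathcal{Q}_T$ such that, for every $\sigma\in\{-1,1\}^E$:
\begin{enumerate}
\item[(a)] For all $\xi\in\Omega$ and all sufficiently small $t$, the output of $T$ on $P(\xi,C)$ at~\eqref{eq:curve} is $\mathcal{Q}_T(\sigma)$.
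\item[(b)] Let $S$ be the set of entries that $\mathcal{Q}_T$ reads on $\sigma$. There are reals $\alpha_e$, nonzero exactly for $e\in S$, and a program of length $L\le2s+3|E|$, such that the following holds for all $\xi\in\Omega$. For small $t$, the program computes an analytic function $F(\xi,C)$ near~\eqref{eq:curve}, and $\Phi(\xi,z):=F(\xi,z-\Psi(\xi))$ satisfies, for all $e,e'\in E$,
\begin{align}
z_e\Phi_{z_e}&=\alpha_e+o(1),\label{eq:first}\\
z_ez_{e'}\Phi_{z_ez_{e'}}&=-\alpha_e\mathbf{1}[e=e']+o(1),\label{eq:second}\\
z_eD_\xi\Phi_{z_e}&=o(1),\qquad z_eD_\xi^2\Phi_{z_e}=o(1).\label{eq:mixed}
\end{align}
Its univariate gates are $\phi^{-1}(C_e)$, and reciprocals, powers, and logarithms $\log|u|$ of nonzero values. The logarithms are used only in the output.
\end{enumerate}
\end{theorem}

\begin{proof}
We first describe the functions that the nodes compute.

\paragraph*{Tame functions}
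For $S\subseteq E$, an \emph{$S$-monomial} is
\[
\mu=\prod_{e\in S}|z_e|^{\beta_e}\prod_{e\notin S}z_e^{\beta_e},
\qquad \beta_e\in\Q(p)\ \text{for } e\in S,\quad \beta_e\in\mathbb{Z}\ \text{for } e\notin S .
\]
Its \emph{weight} is $\sum_ew_e\beta_e$. Distinct $S$-monomials have distinct weights. We call $\mu$ \emph{small} if its weight is positive, so that $\mu=o(1)$. A function is \emph{$S$-tame} on a ball $\Omega$ if it has the form
\[
u=\mu_0\,H(\xi,\mu_1,\dots,\mu_r),
\]
where the $\mu_i$ are $S$-monomials, $\mu_1,\dots,\mu_r$ are small, and $H$ is analytic near $\Omega\times\{0\}$. Identities between such functions are understood to hold near~\eqref{eq:curve}, for each $\xi\in\Omega$ and all sufficiently small $t$. Products of tame functions are tame. So are sums, as we can factor out the lighter of the two monomials $\mu_0$.

We claim that, after shrinking $\Omega$ to a smaller open ball, a tame function is either zero or has a representation with $H(\xi,0)\ne0$ for all $\xi\in\Omega$. We call this a \emph{normal form}.

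To prove the claim, shrink $\Omega$ so that $H(\xi,y)=\sum_Jc_J(\xi)y^J$ is given by an absolutely convergent power series for $\xi\in\Omega$ and small $y$. Substitute $y_i=\mu_i$ and collect equal monomials to obtain $\sum_\nu d_\nu(\xi)\nu$. Only finitely many multi-indices $J$ contribute below any given weight. If every $d_\nu$ vanishes identically, then $u=0$. Otherwise let $\nu$ be the lightest monomial with $d_\nu\not\equiv0$. Choose $N$ so that every product of $N$ of the $\mu_i$ is heavier than $\nu$, and write
\[
H=\sum_{|J|<N}c_J(\xi)y^J+\sum_{|J|=N}y^JH_J(\xi,y)
\]
with each $H_J$ analytic. After substitution, the terms lighter than $\nu$ cancel within the first sum. So $u/(\mu_0\nu)$ equals $d_\nu(\xi)$ plus a finite sum of small monomials times analytic functions of $(\xi,\mu_1,\dots,\mu_r)$. Shrinking $\Omega$ to avoid the zeros of $d_\nu$ proves the claim.

\paragraph*{The query algorithm}
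First shrink the given ball so that the rows of $A$ are distinct on it. The algorithm $\mathcal{Q}_T$ walks down $T$. It maintains the set $S$ of entries read so far, and an $S$-tame expression for every value computed so far. These expressions are valid for every $\sigma$ consistent with the answers received.

Initially $S=\emptyset$. The coordinates of $P(\xi,z-\Psi(\xi))$ are analytic in $(\xi,z)$ near $z=0$, so they are tame. Affine nodes and products preserve tameness and need no query.

At a test, a reciprocal, or a power, we say that the argument $u$ is \emph{inspected}. If $u=0$, the outcome is known. Otherwise put $u$ in normal form $\mu_0H$, and read $\sigma_e$ for every $e$ whose exponent in $\mu_0$ is nonzero. Add these entries to $S$ and substitute $z_e=\sigma_e|z_e|$ in all expressions, which keeps them tame. Now the sign of $\mu_0$ is known, and $H(\xi,0)$ has constant sign on $\Omega$. So the sign of $u$ for small $t$ is known. Moreover, $1/u$ and $|u|^\gamma$ are $S$-tame, because $\mu_0$ involves only entries of $S$ and $H(\xi,0)\ne0$. At a leaf, $\mathcal{Q}_T$ outputs the label.

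There are finitely many trees, nodes, and sequences of answers. We process them in turn, shrinking $\Omega$ finitely many times. A later shrinking does not invalidate an earlier normal form, so one ball serves them all. This proves (a).

\paragraph*{The function $F$}
Fix $T$ and $\sigma$. Let $v_1,\dots,v_r$, with $r\le s$, be the nonzero inspected values of the run. Let $\beta^{(1)},\dots,\beta^{(r)}$ be the exponent vectors of the monomials $\mu_0$ in their normal forms. The union of their supports is $S$. So there are integers $n_1,\dots,n_r$ such that $\alpha=\sum_in_i\beta^{(i)}$ has support exactly $S$. Define
\[
F=\sum_{i=1}^rn_i\log|v_i| .
\]
To compute $F$, build $P(\xi,C)$ with at most $3|E|$ gates, follow the path with at most $s$ gates, and take at most $s$ logarithms. A reciprocal or power of an identically zero value is replaced by the constant $0$.

By the normal forms,
\[
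\Phi(\xi,z)=\sum_{e\in S}\alpha_e\log|z_e|+\psi,
\]
where $\psi$ is an analytic function of $\xi$ and finitely many small monomials. The operator $\vartheta_e=z_e\partial_{z_e}$ multiplies each monomial by a constant. Hence $\vartheta_e\psi$, $\vartheta_e\vartheta_{e'}\psi$, and their $\xi$-derivatives are sums of small monomials times bounded functions, and so are $o(1)$. Since $z_ez_{e'}\partial_{z_e}\partial_{z_{e'}}=\vartheta_e\vartheta_{e'}-\mathbf{1}[e=e']\vartheta_e$, we obtain \eqref{eq:first}--\eqref{eq:mixed}.
\end{proof}

\begin{corollary}\label{cor:run}
If the randomized tree in Theorem~\ref{thm:sim} solves the discrete 1-center problem, then $|S|\ge|E|/12$ for some $T$ and $\sigma$.
\end{corollary}
\begin{proof}
Let $\sigma$ have exactly one all-negative row. Choose $\xi\in\Omega$, and $t$ small enough for every tree in the support. By Lemma~\ref{lem:ecc} and part (a), $\mathcal{Q}_T$ outputs that row with probability at least $2/3$ over $T$. Now apply Lemma~\ref{lem:query}.
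\end{proof}

\subsection{Optimality of Brute Force when $p$ is Not an Integer}\label{sec:nonint}

Each quantity $\Psi_e$ is a sum of $k$ independent powers. In this subsection we show that the tree pays for all $k$ of them for every queried entry, even if it never evaluates them explicitly.

\begin{theorem}[Hardness of 1-center for non-integer $p$]\label{thm:nonint}
For every non-integer $p>1$ there are constants $c>0$ and $d_0$ such that the following holds for all $n\ge12$ and $d\ge d_0$. Every randomized tree that solves the discrete 1-center problem for $n$ points in $\ell_p^d$ has cost at least $c\,nd\min\{n,d\}$.
\end{theorem}

\begin{proof}
Let $s$ be the cost. Take $\Omega$, $\sigma$, $S$, and the program of length $L$ for $F$ from Theorem~\ref{thm:sim} and Corollary~\ref{cor:run}. We will show that
\begin{equation}\label{eq:goal}
k|S|=O(L+|E|).
\end{equation}
Since $|S|\ge|E|/12$ and $L\le2s+3|E|$, this gives $s=\Omega(k|E|)$ once $k$ exceeds a constant, as required.

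\paragraph*{Setup}
Let $\K$ be the set of germs at $t\to0^+$ of functions $t^{\gamma_0}H(t^{\gamma_1},\dots,t^{\gamma_r})$, where $\gamma_0$ is real, $\gamma_1,\dots,\gamma_r>0$, and $H$ is analytic at $0$. The normal form argument above, with powers of $t$ as the monomials, shows that $\K$ is a field. It also shows that each nonzero element is asymptotic to a nonzero constant times a power of $t$.

For a subfield $\K'\subseteq\K$, let $\res\K'\subseteq\R$ be the field of limits of its bounded elements. We use two facts.
\begin{enumerate}
\item[(i)] If $\K_0\subseteq\K_1$, then $[\res\K_1:\res\K_0]\le[\K_1:\K_0]$. To see this, divide a $\K_0$-linear relation among bounded elements by its asymptotically largest coefficient, and take limits.
\item[(ii)] If $K\subseteq\R\cap\K_1$ is a field, then the transcendence degree of $\res\K_1$ over $K$ is at most that of $\K_1$. Indeed, a polynomial relation over $K$ passes to the limits.
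\end{enumerate}

Let $K_0\subseteq\R$ be generated by $p$ and the finitely many constants of the program. We will fix a real point $\xi\in\Omega$. Given $\xi$, put
\[
\rho_{e,l}=\lambda_{e,l}^p,\qquad K_S=K_0\big(\xi,\ \rho_{e,l}:e\in E\setminus S,\ l\in[k]\big).
\]
For $e\notin S$, the field $K_S$ contains $\Psi_e(\xi)$ and its partial derivatives at $\xi$.

Along~\eqref{eq:curve}, every gate other than the logarithms has its value in $\K$, by tameness. The first and second derivatives of every univariate gate, evaluated at its argument, also lie in $\K$. For $\phi^{-1}(C_e)$ they are analytic functions of $z_e$. For the other gates they are rational functions of the argument $u$ and of $|u|^\gamma$.

\paragraph*{Case 1: $p$ is rational}
Write $p=p_1/p_2$ in lowest terms, so that $p_2\ge2$. Choose $\xi\in\Omega$ with coordinates algebraically independent over $K_0$.

We first claim that
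\begin{equation}\label{eq:kummer}
[K_S(\Psi_e:e\in S):K_S]\ge p_2^{\,k|S|}.
\end{equation}
Let $\zeta$ be a primitive $p_2$-th root of unity. The $\lambda_{e,l}$ are pairwise non-associate primes of the polynomial ring $K_0(\zeta)[\xi]$. By Kummer theory, automorphisms over $K_0(\zeta,\xi)$ can multiply the roots $\lambda_{e,l}^{1/p_2}$ by arbitrary $p_2$-th roots of unity, independently. Since $p_1$ is coprime to $p_2$, the same holds for the $\rho_{e,l}$. In particular the $\rho_{e,l}$ lie in distinct eigenspaces, so they are linearly independent over $K_0(\zeta,\xi)$. The automorphisms that move only those with $e\in S$ fix $K_S$, and they give $p_2^{k|S|}$ distinct images of the tuple $(\Psi_e)_{e\in S}$. This proves~\eqref{eq:kummer}.

Let $G_e\in\K$ be the value of $\partial F/\partial C_e=\Phi_{z_e}$ along the curve. Consider the program for $\nabla F$ from Lemma~\ref{lem:bs}. We delete its logarithms, whose values it does not use. Define
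\[
K=K_S(z_e:e\notin S),\qquad \K_0=K(G_e:e\in S),
\]
and let $\K_1\supseteq\K_0$ be generated over $K$ by $(C_e)_{e\in S}$ and the gates of this program.

By~\eqref{eq:first}, $G_e\sim\alpha_e\sigma_et^{-w_e}$ for $e\in S$. So distinct monomials in the elements $(z_e)_{e\notin S}$ and $(G_e)_{e\in S}$ have distinct orders of growth. It follows that these elements are algebraically independent over $\R$. It also follows that a bounded quotient of two polynomials in them over $K_S$ tends either to zero or to a quotient of two coefficients. Thus $\res\K_0=K_S$. On the other hand, $C_e\to-\Psi_e(\xi)$, so $\res\K_1$ contains every $\Psi_e$. By (i) and~\eqref{eq:kummer},
\[
[\K_1:\K_0]\ge p_2^{\,k|S|}.
\]

We now bound this degree from above. The field $K$ contains the constants of the program and all its inputs except $(C_e)_{e\in S}$. These remaining inputs are algebraically independent over $K$, because the $z_e$ are algebraically independent over $\R$. Since $p$ is rational, each univariate gate is a branch of one of finitely many algebraic functions over $\Q$, depending only on $p$. Its argument $u$ and value $v$ therefore satisfy an irreducible equation $f(u,v)=0$ over $\Q$ of bounded degree. The coefficients of $f$ as a polynomial in $v$ are coprime, so $f(u,Y)$ is not the zero polynomial. Product gates satisfy quadratic equations. Lemma~\ref{lem:deg} gives $[\K_1:\K_0]\le\Delta^{3L}$ for a constant $\Delta=\Delta(p)$. Comparing the two bounds proves~\eqref{eq:goal}.

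\paragraph*{Case 2: $p$ is irrational}
As functions on $\Omega$, the coordinates of $\xi$ and the $\rho_{e,l}$ are algebraically independent. Indeed, continuation around a small complex loop about the hyperplane $\lambda_{e,l}=0$ multiplies $\rho_{e,l}$ by $\exp(2\pi\mathrm{i}p)$ and fixes the other powers. This multiplier has infinite order. So for each fixed $\xi$, a polynomial relation would vanish on a product of infinite sets, and hence identically. As $K_0$ is countable, we may therefore choose $\xi\in\Omega$ at which the values of all these functions are algebraically independent over $K_0$.

Let $\K_1$ be generated over $K_S$ by all the $C_e$, by the gates of the program other than logarithms, and by the first and second derivatives of its univariate gates. There are at most $|E|+3L$ generators. By the chain rule, $\K_1$ contains all second partial derivatives of $F$ along the curve. For a coordinate $\xi_a$ of $\xi$, these include
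\[
F_{C_eC_{e'}}=\Phi_{z_ez_{e'}},\qquad
F_{C_e\xi_a}=\Phi_{z_e\xi_a}+\sum_{e'\in E}\Phi_{z_ez_{e'}}\,\partial_{\xi_a}\Psi_{e'} .
\]
The summands with $e'\notin S$ lie in $\K_1$. Put
\[
N=(\Phi_{z_ez_{e'}})_{e,e'\in S},\qquad y=(\Phi_{z_e\xi_a})_{e\in S},\qquad v=(\partial_{\xi_a}\Psi_e)_{e\in S}.
\]
Then $N$ and $y+Nv$ have entries in $\K_1$.

Let $Z=\operatorname{diag}(z_e)_{e\in S}$. By~\eqref{eq:second}, $ZNZ$ tends to an invertible matrix. By~\eqref{eq:mixed}, $Zy\to0$. Therefore $N$ is invertible, and
\[
N^{-1}(y+Nv)=v+Z(ZNZ)^{-1}Zy\longrightarrow v .
\]
So $\res\K_1$ contains $\partial\Psi_e/\partial A_{il}=p\rho_{e,l}/\lambda_{e,l}$ for every $e=(i,j)\in S$ and $l\in[k]$. These $k|S|$ numbers are algebraically independent over $K_S$. By (ii), $k|S|\le|E|+3L$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{Matrix Multiplication Lower Bound for Every $1<p<\infty$}\label{sec:mm}

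For integer $p$ the functions $\Psi_e$ are polynomials, and the previous argument gives nothing. In this subsection we instead find matrix multiplication inside the third derivative of $F$.

\begin{theorem}[Matrix multiplication hardness of 1-center]\label{thm:mm}
Let $1<p<\infty$, and suppose a randomized tree of cost $s$ solves the discrete 1-center problem for $n$ points in $\ell_p^d$.
\begin{enumerate}
\item If $12\le d\le n$, then $s\ge\Omega(nd^{\omega-1}/\log n)-O(nd)$.
\item If $d=\lceil n^\theta\rceil$ for a fixed $\theta\ge1$, then $s\ge n^{\omega(1,\theta,1)-o(1)}-O(n^2)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:omega}, the subtracted term is negligible in the second bound, and also in the first when $d\ge\log^5n$.

For $W\in\R^E$, and matrices $U,V$ of the same shapes as $A,B$, define
\[
M_\xi(W,U,V)=\sum_{e=(i,j)\in E}\ \sum_{l=1}^k\lambda_{e,l}^{p-2}\,W_eU_{il}V_{jl}.
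\]
Then $M:=M_0$ is the direct sum of $q$ copies of $\langle h,k,h\rangle$. We will only reach a restriction of $M$ to a subspace that we do not control, so we need the following lemma.

\begin{lemma}\label{lem:span}
Let $\W\subseteq\R^E$ be a subspace of dimension at least $|E|/12$, and let $M|_\W$ be $M$ with its first argument restricted to $\W$. Then
\[
\br(M|_\W)\ge r_0:=\frac{\br(M)}{12\ln|E|+1}.
\]
\end{lemma}
\begin{proof}
Consider the finite group generated by permuting the groups, permuting the facilities or the clients within a group, and changing the sign of a facility or a client. It acts orthogonally on $\R^E$ by symmetries of $M$. So $M|_{\pi\W}$ is isomorphic to $M|_\W$ for each element $\pi$.

Let $\Pi_\pi$ be the orthogonal projection onto $\pi\W$. Its average over $\pi$ is diagonal, by the sign changes. The diagonal is constant, by the permutations. Hence the average is $(\dim\W/|E|)$ times the identity.

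Let $\mathcal{U}$ be any subspace, and let $\Pi$ be the projection onto $\mathcal{U}^\perp$. Then
\[
\dim(\mathcal{U}+\pi\W)-\dim\mathcal{U}=\operatorname{rank}(\Pi\,\Pi_\pi)\ge\operatorname{tr}(\Pi\,\Pi_\pi).
\]
The right side averages to at least $\dim\mathcal{U}^\perp/12$. So adding a suitable translate of $\W$ multiplies the codimension by at most $11/12$, and at most $12\ln|E|+1$ translates span $\R^E$. Writing $W$ linearly as a sum of vectors from these translates expresses $M$ as a sum of that many forms, each of border rank at most $\br(M|_\W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
For each $m\ge|E|/12$, the forms $M|_\W$ with $\dim\W=m$, written in orthonormal bases of $\W$, make up a compact set. By Lemma~\ref{lem:span}, this set is disjoint from the closed set of forms of border rank less than $r_0$. So there is $\delta>0$ such that every form within Euclidean distance $\delta$ of any such $M|_\W$ has rank at least $r_0$.

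Apply Theorem~\ref{thm:sim} and Corollary~\ref{cor:run} inside a ball on which $\|M_\xi-M\|<\delta/2$. We obtain $\Omega$, $\sigma$, $S$, and a program of length $L$ for $F$. Fix $\xi_0\in\Omega$, and let $\Psi^{\mathrm{lin}}$ be the first-order Taylor polynomial of $\Psi$ at $\xi_0$. The function
\[
\widetilde F(\xi,y)=F\big(\xi,\,y-\Psi^{\mathrm{lin}}(\xi)\big)=\Phi\big(\xi,\ y+\Psi(\xi)-\Psi^{\mathrm{lin}}(\xi)\big)
\]
differs from $F$ by an affine change of variables. By Lemma~\ref{lem:bs}, its third derivative at $(\xi_0,z)$ has rank at most $6L$, where $z$ is as in~\eqref{eq:curve}.

Evaluate this derivative on a direction $Y\in\R^S$ for $y$, a direction $U$ for $A$, and a direction $V$ for $B$. The function $\Psi-\Psi^{\mathrm{lin}}$ and its first derivatives vanish at $\xi_0$. Also $\partial^2\Psi_{ij}/\partial A_{il}\partial B_{jl}=-p(p-1)\lambda_{ij,l}^{p-2}$. The chain rule therefore gives the value
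\begin{equation}\label{eq:third}
\sum_{e\in S}Y_e\,D_\xi^2\Phi_{z_e}(U,V)\ -\ p(p-1)\,M_{\xi_0}(W,U,V),
\qquad\text{where } W_{e'}=\sum_{e\in S}Y_e\Phi_{z_ez_{e'}}\quad(e'\in E).
\end{equation}

Write $Y_e=z_e\eta_e$. By~\eqref{eq:second}, for every $e'\in S$,
\[
z_{e'}W_{e'}=-\alpha_{e'}\eta_{e'}+o(1)\|\eta\|,
\]
uniformly in $\eta$. Since $\alpha_{e'}\ne0$ and $z_{e'}=o(1)$, we get $\|\eta\|\le o(1)\|W\|$. So for small $t$ the linear map $Y\mapsto W$ is injective, and its image $\W$ has dimension $|S|\ge|E|/12$. By~\eqref{eq:mixed}, the first term of~\eqref{eq:third} has absolute value at most $o(1)\|\eta\|\|U\|\|V\|$, and hence at most $o(1)\|W\|\|U\|\|V\|$.

Now view~\eqref{eq:third} as a form in $(W,U,V)$ with $W\in\W$, and divide it by $-p(p-1)$. It has rank at most $6L$, and for small $t$ it lies within distance $\delta$ of $M|_\W$. Therefore
\[
6(2s+3|E|)\ \ge\ 6L\ \ge\ \frac{\br(M)}{12\ln|E|+1}.
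\]
It remains to apply Theorem~\ref{thm:sch}. If $d\le n$, then $k\ge h=\Theta(d)$, so $\br(M)\ge qh^\omega=\Omega(nd^{\omega-1})$, while $|E|=O(nd)$. If $d=\lceil n^\theta\rceil$ with $\theta\ge1$, then $h=\Theta(n)$ and $k=\Theta(n^\theta)$, so $\br(M)\ge\br(\langle h,k,h\rangle)\ge n^{\omega(1,\theta,1)-o(1)}$, while $|E|=O(n^2)$.
\end{proof}

\section{Upper Bounds for 1-center when $d\ge n$}\label{sec:ub}

In this section we record the standard algorithms against which our bounds are measured (see~\cite{Mat91,ILLP04}). Together with Section~\ref{sec:lb}, they complete the proofs of Theorems~\ref{thm:intro1} and~\ref{thm:intro2}.

\begin{proposition}
The discrete 1-center problem for $n$ points in $\ell_p^d$ can be solved:
\begin{enumerate}
\item with $O(n^2d)$ operations for every $p$, and with $O(nd)$ operations for $p=\infty$;
\item with $n^{\omega(1,\theta,1)+o(1)}$ operations for even $p$ and $d=\lceil n^\theta\rceil$;
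\item with $n^{(3+\omega)/2+o(1)}$ operations for odd $p$ and $d=n$;
\item by a computation tree of cost $O(nd\log n+n^2)$ for $p=1$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $p=\infty$, the eccentricity of a point is determined by the minimum and maximum of each coordinate. For finite $p$ it suffices to compute all values $\|x-y\|_p^p$ and make $O(n^2)$ comparisons. Computing them directly gives the first bound.

For even $p$, the binomial expansion of $\sum_l(x_l-y_l)^p$ writes these values as the product of an $n\times(p+1)d$ matrix and a $(p+1)d\times n$ matrix.

For odd $p$, sort each coordinate and cut it into $r$ buckets of size $O(n/r)$. Contributions of pairs in a common bucket cost $O(n^3/r)$ in total. For the other pairs, $|x_l-y_l|^p=\pm(x_l-y_l)^p$, with a sign determined by $y$ and the bucket of $x_l$. Their contributions form one matrix product of inner dimension $O(nr)$, which costs $r\,n^{\omega+o(1)}$. Take $r=\lceil n^{(3-\omega)/2}\rceil$.

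For $p=1$, once each coordinate is sorted, every distance is a known linear combination of the inputs.
\end{proof}

\end{document}
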